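\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol{\varepsilon}}

\begin{document}
\title{Linear Coded Caching Schemes from Even Arrays: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coded caching scheme should have a low rate and should split each file
into few packets. Cheng, Li, Tang and Wei proved that a binary linear scheme
with $q^m$ packets, memory ratio $z/q$ and rate $q-z$ can serve
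$m(q+1)\lfloor\frac{q-1}{q-z}\rfloor$ users. Their proof checks rank
conditions on three families of matrices, case by case.

We give a short proof of this theorem for all of its parameters. Each file
is extended by parity bits to an array in which every line sums to zero, and
each user caches some slices of the array. The broadcast is given by one
formula. Its lines also sum to zero, so its parity bits need not be sent,
and decoding can be read off from the formula. The same argument increases
by the factor $(1+1/q)^t$ the number of users in a family of schemes of
Cheng, Jiang, Yan and Tang, which has a further parameter $t$.
\end{abstract}

\begin{IEEEkeywords}
Linear coded caching scheme, product code, rate, packet number
\end{IEEEkeywords}

\section{Introduction}
\label{sec-intro}
In the caching problem of Maddah-Ali and Niesen \cite{MN}, a server with $N$
files broadcasts to $K$ users, and each user can store the equivalent of $M$
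files in advance. With well chosen caches, one coded transmission helps many
users at once. This lowers the length $R$ of the broadcast, but each file
must be cut into a large number $F$ of packets.

Let $q,z,m$ be positive integers with $z<q$, and put
$h=\lfloor\frac{q-1}{q-z}\rfloor$. The main theorem of Cheng, Li, Tang and
Wei \cite[Theorem 4]{CLTW} gives a linear scheme over $\mathbb{F}_2$ with
\begin{equation}
\label{eq-param}
K=m(q+1)h,\qquad F=q^m,\qquad \frac{M}{N}=\frac{z}{q},\qquad R=q-z.
\end{equation}
The purpose of this paper is to prove that theorem directly and briefly.

\subsection{Prior work}
Table \ref{tab-known} lists the results closest to \eqref{eq-param}. They
are of two kinds.

{\bf Uncoded placement:} Yan et al. \cite{YCTC} index the packets by $q$-ary
vectors and let a user cache those with a given value in one coordinate.
Related schemes are due to Shangguan et al. \cite{SZG} and to Tang and
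Ramamoorthy \cite{TR}. Cheng et al. \cite{CJYT} reach every memory ratio
$z/q$ by using $h$ disjoint intervals of length $q-z$. We borrow the
coordinate placement and these intervals, as does \cite{CLTW}.

{\bf Coded placement:} The factor $q+1$ in \eqref{eq-param} comes from
additional users who cache sums of packets. The proof in \cite{CLTW} gives
these users their own matrices. It establishes a rank criterion, proves a
three-part lemma on products of subspaces and matrices, and then checks eight
cases for a pair of users. As is noted there, for $z=1$ the cached subspaces
are the repair subspaces of the minimum storage regenerating (MSR) codes of
Wang, Tamo and Bruck \cite{WTB}. Alrabiah and Guruswami \cite{AG} describe
these subspaces as tensor products built from $q+1$ vectors with sum zero;
see also Ihringer \cite{I}. The idea of treating the sum as one more
coordinate value is thus already in \cite{AG}. The constructions in
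\cite{WTB,AG,I} correspond to $z=1$ and need a field with more than two
elements. We know of no proof of the full theorem other than that of
\cite{CLTW}.

\begin{table}[ht]
\centering
\caption{Schemes with $F=q^m$, $M/N=z/q$ and $R=q-z$}
\label{tab-known}
\begin{tabular}{|c|c|c|c|}
\hline
Result & $z$ & $K$ & Field\\ \hline
\cite{YCTC} & $1$ & $(m+1)q$ & $\mathbb{F}_2$\\ \hline
\cite{CJYT} & $1,\ldots,q-1$ & $(mh+1)q$ & $\mathbb{F}_2$\\ \hline
\cite{CLTW}, from the MSR codes of \cite{WTB} & $1$ & $m(q+1)$ & nonbinary\\ \hline
\cite[Theorem 4]{CLTW}, reproved as Theorem \ref{th-main}
 & $1,\ldots,q-1$ & $m(q+1)h$ & $\mathbb{F}_2$\\ \hline
\end{tabular}
\end{table}

Our contribution is to view the files and also the broadcast as codewords of
one product code, and to write the broadcast as a sum of finite differences.
All users then play the same role, and the rank criterion, the subspace lemma
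and the eight cases are no longer needed. The only auxiliary fact is that a
codeword is fixed by its information bits. The scheme itself is a close
variant of the one in \cite{CLTW} (see Remark \ref{re-compare}); what is new
is its description and its proof.

Section \ref{sec-prelim} fixes the model and the code. Section \ref{sec-new}
contains the construction and the proof. Section \ref{sec-general} gives a
generalization, which is proved in the Appendix and is not needed for
\eqref{eq-param}. Section \ref{sec-conclusion} concludes.

\section{Problem formulation and preliminaries}
\label{sec-prelim}
We write $[a,b)$ and $[a,b]$ for intervals of integers. In an $F$-division
$(K,M,N)$ coded caching scheme, each of the $N$ files consists of $F$ packets
of equal size. We take a packet to be one bit, since longer packets can be
handled bit by bit. There are two phases.
\begin{itemize}
\item Placement phase: before any request is known, each of the $K$ users
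stores $MF$ bits computed from the files.
\item Delivery phase: each user requests a file, with repetitions allowed,
and the server broadcasts $RF$ bits. From these bits, its cache and the list
of requests, every user must recover the file it asked for.
\end{itemize}
The number $R$ is the \emph{rate}.

\subsection{Even arrays}
Let $\mathbb{Z}_{q+1}=\{0,1,\ldots,q\}$ be the integers modulo $q+1$. Points
of $\mathbb{Z}_{q+1}^m$ are written $\bx=(x_0,\ldots,x_{m-1})$, and
$\be_0,\ldots,\be_{m-1}$ are the unit vectors.

\begin{definition}
An $m$-dimensional \emph{array} is a function
$\mathbb{Z}_{q+1}^m\to\mathbb{F}_2$. Its \emph{slice} $(u,v)$ is the
$(m-1)$-dimensional array obtained by fixing $x_u=v$. A \emph{line in
direction $u$} is a set $\{\bx+a\be_u\mid a\in\mathbb{Z}_{q+1}\}$. An array
is \emph{even} if its entries sum to zero on every line.
\end{definition}

Sums and slices of even arrays are even. The even arrays form the product of
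$m$ single parity check codes \cite{E}, and the next lemma is the usual
systematic encoding of that code.

\begin{lemma}
\label{le-even}
For $m\geq0$, every assignment of bits to the $q^m$ points of $[0,q)^m$
extends to exactly one even array.
\end{lemma}
\begin{proof}
For $m=0$ there is one entry and no line. For $m\geq1$, an array is even if
and only if its slices $(0,0),\ldots,(0,q-1)$ are even and its slice $(0,q)$
is their sum. Apply induction to the first $q$ slices.
\end{proof}

From now on, a file of $F=q^m$ bits is identified with its even extension.

\section{A construction of linear coded caching schemes from even arrays}
\label{sec-new}
\subsection{Intuitions}
Take $z=1$. Let user $(u,v)$ cache the slice $(u,v)$ of every file and
request the file $\bW_{u,v}$. As in \cite{YCTC,SZG}, the bit
$\sum_u\bW_{u,x_u}(\bx+j\be_u)$ serves the $m$ users $(u,x_u)$ at once.
Sending it for all $\bx$ costs $(q+1)^m$ bits, whereas an even array would
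cost only $q^m$.

All these $m$ users hold the entry at $\bx$ of every file (such a position
is called a star row in \cite{WCWC}). So we may add entries at $\bx$ to the
transmitted bit without harming them. We choose the added entries so that
each summand becomes a difference $f(\bx+j\be_u)+f(\bx)$. This makes the
signal even.

\subsection{New construction}
Put $r=q-z$ and $h=\lfloor(q-1)/r\rfloor$. The intervals
\[
\mathcal{I}_\eps=[\eps r+1,\ \eps r+r],\qquad \eps\in[0,h),
\]
are disjoint $r$-element subsets of $[1,q)$.

\begin{construction}
\label{con-main}
The users are the triples
$(u,v,\eps)\in[0,m)\times\mathbb{Z}_{q+1}\times[0,h)$.
\begin{itemize}
\item Placement phase: user $(u,v,\eps)$ caches, from every file, the slices
$(u,v+i)$ with $i\in[0,q)\setminus\mathcal{I}_\eps$.
\item Delivery phase: let $\bW_{u,v,\eps}$ be the file requested by user
$(u,v,\eps)$. For $j\in[1,r]$ define the array
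\begin{equation}
\label{eq-signal}
\bX_j(\bx)=\sum_{u=0}^{m-1}\sum_{\eps=0}^{h-1}
\Big(\bW_{u,\,x_u,\,\eps}\big(\bx+(\eps r+j)\be_u\big)
+\bW_{u,\,x_u-(\eps r+j),\,\eps}(\bx)\Big).
\end{equation}
The server sends the entries of $\bX_1,\ldots,\bX_r$ on $[0,q)^m$.
\end{itemize}
\end{construction}

\begin{example}
Let $q=m=2$ and $z=1$. A file is a $3\times3$ even array, and each of the six
users caches one row or one column. Suppose that the users of rows $0,1,2$
request $A,B,C$ and those of columns $0,1,2$ request $D,E,G$. The server
sends
\begin{align*}
X_{00}&=A_{10}+C_{00}+D_{01}+G_{00}, & X_{01}&=A_{11}+C_{01}+E_{02}+D_{01},\\
X_{10}&=B_{20}+A_{10}+D_{11}+G_{10}, & X_{11}&=B_{21}+A_{11}+E_{12}+D_{11}.
\end{align*}
The user of row $0$ obtains $A_{10},A_{11}$ from $X_{00},X_{01}$. The user of
row $2$ obtains $C_{00},C_{01}$ in the same way from the unsent bits
\[
X_{20}=X_{00}+X_{10}=C_{00}+B_{20}+D_{21}+G_{20},\qquad
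X_{21}=X_{01}+X_{11}=C_{01}+B_{21}+E_{22}+D_{21}.
\]
Each of them now knows two rows of its file, and hence the third.
\end{example}

\begin{theorem}[{\cite[Theorem 4]{CLTW}}]
\label{th-main}
Let $q,z,m$ be positive integers with $z<q$. Then there is a $q^m$-division
coded caching scheme, linear over $\mathbb{F}_2$, that serves
$K=m(q+1)\lfloor\frac{q-1}{q-z}\rfloor$ users with $\frac MN=\frac zq$ and
$R=q-z$.
\end{theorem}

\begin{proof}
Construction \ref{con-main} has $m(q+1)h$ users and uses only sums of bits.
A user caches $z$ slices of each file. These are even, so each takes
$q^{m-1}$ bits by Lemma \ref{le-even}, and $M/N=z/q$. The server sends $rq^m$
bits, so $R=q-z$.

\emph{Each $\bX_j$ is even.} Fix $u,\eps$, and put $i=\eps r+j$ and
$f(\bx)=\bW_{u,x_u-i,\eps}(\bx)$. The corresponding summand of
\eqref{eq-signal} is $f(\bx+i\be_u)+f(\bx)$. Its sum over a line in direction
$u$ counts each entry of $f$ on that line twice, and so is zero. On any other
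line $x_u$ is constant, so each of the two terms runs through a line of a
single file and sums to zero. Hence $\bX_j$ is even, and by Lemma
\ref{le-even} every user can compute all of its entries.

\emph{Decoding.} User $(u,v,\eps)$ reads $\bX_j(\bx)$ at the points with
$x_u=v$. Every term of \eqref{eq-signal} then lies in the cached slice
$(u,v)$ of some file, except for the terms shifted in direction $u$, namely
\[
\bW_{u,v,\eps'}\big(\bx+(\eps'r+j)\be_u\big),\qquad \eps'\in[0,h).
\]
Those with $\eps'\neq\eps$ are cached too, since
$\eps'r+j\in\mathcal{I}_{\eps'}\subseteq[0,q)\setminus\mathcal{I}_\eps$.
So the user learns the term with $\eps'=\eps$. As $\bx$ and $j$ vary, this
gives the slices $(u,v+i)$ of its requested file for all
$i\in\mathcal{I}_\eps$. Together with its cache, it now has $q$ of the $q+1$
slices $(u,\cdot)$, and the last one is their sum.
\end{proof}

\begin{remark}
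The scheme is also linear in the matrix sense of \cite{CLTW}. For
$k=(u,v,\eps)$, let $\mathbf{S}_k$ map a file to its $zq^{m-1}$ cached bits,
let $\mathbf{A}_k$ map the file requested by $k$ to its contribution to the
broadcast, and let $\mathbf{S}'_k$ map the broadcast to the $rq^{m-1}$ bits
that specify the slices $(u,v)$ of $\bX_1,\ldots,\bX_r$. Apply the decoding
step when user $k'$ requests $\bW$ and all the other arrays in
\eqref{eq-signal} are zero. It shows that $\mathbf{S}'_k\mathbf{A}_{k'}\bW$
is a linear function of $\mathbf{S}_k\bW$ for $k'\neq k$, and that
$\mathbf{S}_k\bW$ and $\mathbf{S}'_k\mathbf{A}_k\bW$ determine $\bW$. These
are the rank conditions of \cite[Theorem 2]{CLTW}.
\end{remark}

\begin{remark}
\label{re-compare}
Put $w=v+\eps r+j$. User $(u,v,\eps)$ contributes to $\bX_j$ the array whose
slices $(u,v)$ and $(u,w)$ both equal the slice $(u,w)$ of its file, with
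zeros elsewhere. For $w<q$, restricting this map to $[0,q)^m$ gives the
matrix $\mathbf{C}_{u,v,w}$ of \cite{CLTW}, which is defined there separately
for $v<q$ and $v=q$.

The two schemes differ in that \cite{CLTW} reduces $v+i$ and $w$ modulo $q$
when $v<q$, which keeps the caches of those users uncoded. Our argument
covers this choice too. Each contribution consists of two equal even slices,
so it is even. At a point $\bx$ with $x_u\neq v$ it is zero or a file entry
at $\bx$, and the $q$ values $v+i$, $i\in[0,q)$, are still distinct. So the
decoding step is unchanged.
\end{remark}

\section{Generalized construction}
\label{sec-general}
We now take differences in $t$ directions at once, where $1\leq t\leq m$.
The users are indexed as in \cite{SZG,CJYT}, but over $\mathbb{Z}_{q+1}$.
For $\mathcal{U}=\{u_1<\cdots<u_t\}\subseteq[0,m)$, write
$\bx_{\mathcal U}=(x_{u_1},\ldots,x_{u_t})$.

\begin{construction}
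\label{con-general}
The users are the triples $(\mathcal U,\bv,\beps)$ with $\mathcal U$ as
above, $\bv\in\mathbb{Z}_{q+1}^t$ and $\beps\in[0,h)^t$.
\begin{itemize}
\item Placement phase: user $(\mathcal U,\bv,\beps)$ caches, from every file,
the slices $(u_a,v_a+i)$ with $a\in[1,t]$ and
$i\in[0,q)\setminus\mathcal{I}_{\eps_a}$.
\item Delivery phase: let $\bW_{\mathcal U,\bv,\beps}$ be the file it
requests. For $\mathbf{j}\in[1,r]^t$ put
$f_{\mathcal U,\beps,\mathbf j}(\bx)
=\bW_{\mathcal U,\,\bx_{\mathcal U}-(r\beps+\mathbf j),\,\beps}(\bx)$ and
\begin{equation}
\label{eq-general}
\bX_{\mathbf j}(\bx)=\sum_{\mathcal U,\beps}\ \sum_{\mathcal T\subseteq[1,t]}
f_{\mathcal U,\beps,\mathbf j}
\Big(\bx+\sum_{a\in\mathcal T}(\eps_ar+j_a)\be_{u_a}\Big).
\end{equation}
The server sends the entries of every $\bX_{\mathbf j}$ on $[0,q)^m$.
\end{itemize}
\end{construction}

\begin{theorem}
\label{th-general}
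Let $q,z,m,t$ be positive integers with $z<q$ and $t\leq m$. Then there is a
$q^m$-division coded caching scheme, linear over $\mathbb{F}_2$, with
\[
K=\binom mt(q+1)^t\Big\lfloor\frac{q-1}{q-z}\Big\rfloor^t,\qquad
\frac MN=1-\Big(\frac{q-z}{q}\Big)^t,\qquad R=(q-z)^t.
\]
\end{theorem}

The case $t=1$ is Theorem \ref{th-main}. For $t<m$, a scheme with uncoded
placement in \cite{CJYT} has the same $F$, $M/N$ and $R$ and serves
$\binom mtq^th^t$ users. Theorem \ref{th-general} multiplies this number by
$(1+1/q)^t$.

\section{Conclusion}
\label{sec-conclusion}
The theorem of Cheng, Li, Tang and Wei follows from two properties of the
signal \eqref{eq-signal}: it is an even array, and each entry that a user
reads contains just one term missing from that user's cache. Both properties
persist for differences in several directions, which gives Theorem
\ref{th-general}.

\section*{Appendix: Proof of Theorem \ref{th-general}}
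\begin{proof}
The values of $K$ and $R$ are immediate from Construction \ref{con-general}.

\emph{Memory.} Fix a user $(\mathcal U,\bv,\beps)$, and let
\[
\mathcal B=[0,q)^m+\sum_{a=1}^tv_a\be_{u_a},\qquad
\mathcal D=\{\by\in\mathcal B\mid y_{u_a}-v_a\in\mathcal I_{\eps_a}
\text{ for all }a\in[1,t]\}.
\]
Translations preserve evenness. So by Lemma \ref{le-even} a file, and each of
its cached slices, is determined by its entries in $\mathcal B$. The cached
slices meet $\mathcal B$ in $\mathcal B\setminus\mathcal D$. The user
therefore stores $|\mathcal B\setminus\mathcal D|=q^m-r^tq^{m-t}$ bits per
file.

\emph{Each $\bX_{\mathbf j}$ is even.} Consider one inner sum of
\eqref{eq-general}. On a line in direction $u_a$, the terms of $\mathcal T$
and $\mathcal T\cup\{a\}$, where $a\notin\mathcal T$, have equal sums, which
cancel. On a line in a direction outside $\mathcal U$, each term runs through
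a line of a single file and sums to zero. So every user can compute all of
$\bX_{\mathbf j}$.

\emph{Decoding.} User $(\mathcal U,\bv,\beps)$ reads $\bX_{\mathbf j}(\bx)$
at the points with $\bx_{\mathcal U}=\bv$. The term indexed by
$(\mathcal U',\beps',\mathcal T)$ is a file entry at a point $\by$ with
$\by-\bx\in[0,q)^m$. It is therefore cached unless
$y_{u_a}-v_a\in\mathcal I_{\eps_a}$ for all $a$. In that case all $t$
coordinates in $\mathcal U$ have been shifted, so $\mathcal U'=\mathcal U$
and $\mathcal T=[1,t]$. Since the intervals are disjoint, also
$\beps'=\beps$. The user thus learns this one term, which is
$\bW_{\mathcal U,\bv,\beps}(\by)$ with
$\by=\bx+\sum_{a=1}^t(\eps_ar+j_a)\be_{u_a}$. As $\bx$ and $\mathbf j$ vary,
these points cover $\mathcal D$. The user then knows its file on
$\mathcal B$, and hence everywhere.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG}
O. Alrabiah and V. Guruswami, An exponential lower bound on the
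sub-packetization of MSR codes, in Proc. {\em ACM Symposium on Theory of
Computing}, 2019; arXiv:1901.05112.

\bibitem{CJYT}
M. Cheng, J. Jiang, Q. Yan and X. Tang, Constructions of coded caching
schemes with flexible memory size, arXiv:1708.06650.

\bibitem{CLTW}
M. Cheng, J. Li, X. Tang and R. Wei, Linear coded caching scheme for
centralized networks, {\em IEEE Transactions on Information Theory}, vol. 67,
no. 3, pp. 1732--1742, 2021. Our numbering and comparisons refer to
arXiv:1810.06017.

\bibitem{E}
P. Elias, Error-free coding, {\em Transactions of the IRE Professional Group
on Information Theory}, vol. 4, no. 4, pp. 29--37, 1954.

\bibitem{I}
F. Ihringer, On MSR subspace families of lines, arXiv:2305.03635.

\bibitem{MN}
M. A. Maddah-Ali and U. Niesen, Fundamental limits of caching, {\em IEEE
Transactions on Information Theory}, vol. 60, no. 5, pp. 2856--2867, 2014.

\bibitem{SZG}
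C. Shangguan, Y. Zhang and G. Ge, Centralized coded caching schemes: A
hypergraph theoretical approach, {\em IEEE Transactions on Information
Theory}, vol. 64, no. 8, pp. 5755--5766, 2018.

\bibitem{TR}
L. Tang and A. Ramamoorthy, Coded caching schemes with reduced
subpacketization from linear block codes, {\em IEEE Transactions on
Information Theory}, vol. 64, no. 4, pp. 3099--3120, 2018.

\bibitem{WCWC}
J. Wang, M. Cheng, K. Wan and G. Caire, Novel frameworks for coded caching
via Cartesian product with reduced subpacketization, arXiv:2108.08486.

\bibitem{WTB}
Z. Wang, I. Tamo and J. Bruck, Long MDS codes for optimal repair bandwidth,
in Proc. {\em IEEE International Symposium on Information Theory}, 2012.

\bibitem{YCTC}
Q. Yan, M. Cheng, X. Tang and Q. Chen, On the placement delivery array design
for centralized coded caching scheme, {\em IEEE Transactions on Information
Theory}, vol. 63, no. 9, pp. 5821--5833, 2017.
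\end{thebibliography}
\end{document}
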